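\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{cite}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Deformation classes of real and symmetric\\ log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify up to deformation the actions of finite groups, by holomorphic and anti-holomorphic maps, on rational surfaces with an anticanonical cycle. We prove that two actions are deformation equivalent if and only if they are equivariantly diffeomorphic, and that a complex deformation class carries finitely many classes of actions of a given group. In particular real Looijenga pairs are quasi-simple. If the complement of the cycle has no first homology, the classes are described by the connected components of fixed subgroups of the period torus.
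\end{abstract}

\section{Introduction}

A theorem of Degtyarev and Kharlamov \cite{DK} says that two real rational surfaces can be deformed into each other as soon as their real structures are diffeomorphic. A class of surfaces with this property is called \emph{quasi-simple}. Real K3 surfaces \cite{Nikulin}, Enriques surfaces \cite{DIKbook} and minimal ruled surfaces \cite{Welschinger} are quasi-simple, while surfaces of general type are not \cite{KK}. One can ask the same question for any finite group of holomorphic and anti-holomorphic transformations, and one can also ask whether the number of deformation classes is finite. For K3 surfaces Degtyarev, Itenberg and Kharlamov \cite{DIK} proved finiteness, and proved quasi-simplicity for several kinds of actions.

In this article we answer both questions, for all finite groups, in the case of log Calabi--Yau surfaces with maximal boundary. These are the \emph{Looijenga pairs} $(Y,D)$, where $Y$ is a smooth projective rational surface and $D\in|-K_Y|$ is a reduced singular curve with only nodes. A \emph{Klein group} is a finite group $G$ with a homomorphism $\kappa:G\to\{\pm1\}$. A \emph{$G$-pair} is a Looijenga pair with an action of $G$ that preserves $D$, in which $g$ is holomorphic if $\kappa(g)=1$ and anti-holomorphic if $\kappa(g)=-1$. A real Looijenga pair is a $G$-pair for which $\kappa$ is an isomorphism. Our first result is the following.

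\begin{thm}\label{main1}
Let $G$ be a Klein group.
\begin{enumerate}
\item Two $G$-pairs $(Y,D)$ and $(Y',D')$ are deformation equivalent if and only if there is an equivariant diffeomorphism $f:Y\to Y'$ with $f(D)=D'$ that preserves the complex orientations of $Y$ and of $D$.
\item The $G$-pairs in a given complex deformation class of Looijenga pairs form finitely many deformation classes.
\end{enumerate}
\end{thm}

There is no assumption on the length of the cycle $D$ or on its intersection matrix. For real pairs the condition on the orientation of $D$ can be dropped, see Remark \ref{realorientation}. We do not treat smooth anticanonical curves.

Our second result lists the classes. To a Looijenga pair we attach the lattice $\Lambda\subset\Pic(Y)$ orthogonal to the components of $D$, a set of roots in $\Lambda$, and the period torus $\mathbb{T}\cong\Hom(\Lambda,\mathbb{C}^\ast)$. Let $A$ be the monodromy group of the pair, where we allow monodromy that rotates or reflects the cycle. A homomorphism $\rho:G\to A$ defines an action of $G$ on $\mathbb{T}$, in which $g$ acts by $\rho(g)$, followed by complex conjugation if $\kappa(g)=-1$. We write $\mathbb{T}^G$ for the fixed subgroup.

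\begin{thm}\label{main2}
Assume that $H_1(Y\setminus D,\mathbb{Z})=0$. The deformation classes of $G$-pairs in the complex deformation class of $(Y,D)$ correspond bijectively to the $A$-orbits of pairs $(\rho,C)$, where $\rho:G\to A$ is a homomorphism and $C$ is a connected component of $\mathbb{T}^G$ such that
\begin{equation}\label{condition}
\text{no root orthogonal to $\Pic(Y)^G$ is identically equal to $1$ on $C$.}
\end{equation}
For real pairs Condition (\ref{condition}) always holds.
\end{thm}

The closest earlier result is due to Rieken \cite{Rieken}. He describes the moduli space of real pointed plane quartics, and with it the real del Pezzo surfaces of degree two with a nodal anticanonical curve, by the real tori attached to involutions in the Weyl group of type $E_7$. Real cubic surfaces with a smooth plane section are classified in \cite{FK}. For a general cycle the group $A$ is infinite, and mirrors of roots can be dense in $\mathbb{T}$. Our main tool is the Torelli theorem, proved by Looijenga \cite{Looijenga81} for short cycles and by Gross, Hacking and Keel \cite{GHK} in general. The idea of folding a path of periods at a wall comes from \cite{Looijenga78}, \cite{Nikulin} and, for group actions, \cite{DIK}.

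The article has two parts. In Sections 2 through 5 we give a criterion for deformation equivalence in terms of periods and deduce Theorem \ref{main2}. If $H_1(Y\setminus D,\mathbb{Z})\neq0$ there are automorphisms that the periods do not see, and we remove them by blowing up orbits on $D$. In Sections 6 and 7 we apply the criterion to prove Theorem \ref{main1}. Section 8 contains an example.

\section{Looijenga pairs}

In this section we fix notation and collect the results on complex pairs that we need. Our references are \cite{GHK} and \cite{Friedman}.

\subsection{Roots and admissible isometries}

Let $(Y,D)$ be a Looijenga pair and let $D_1,\ldots,D_n$ be the components of $D$. The dual graph $\Gamma$ of $D$ is a circle, and $H^1(D,\mathbb{Z})=H^1(\Gamma,\mathbb{Z})$ is infinite cyclic. We identify $\Pic(Y)$ with $H^2(Y,\mathbb{Z})$ and put
\[ \Lambda=\{\lambda\in\Pic(Y) \ ; \ \lambda\cdot D_i=0 \text{ for all } i\}. \]
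By duality $H_1(Y\setminus D,\mathbb{Z})$ is the cokernel of the map $\Pic(Y)\to\mathbb{Z}^n$ given by $x\mapsto(x\cdot D_i)_i$.

A \emph{family} of pairs is a proper holomorphic submersion with a relative normal crossing divisor, all of whose fibers are Looijenga pairs. An \emph{internal $(-2)$-curve} is a smooth rational curve of square $-2$ disjoint from $D$. A \emph{root} is a class $\alpha\in\Lambda$ obtained by parallel transport in families from an internal $(-2)$-curve. It defines the reflection $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. Since $\Pic(Y)$ is hyperbolic, the hyperplanes $\alpha^\perp$ are locally finite in the positive cone.

Let $\mathcal{E}$ be the set of effective classes $E$ with $E^2=K_Y\cdot E=-1$. If $h$ is any ample class then Riemann--Roch gives
\begin{equation}\label{exceptional}
\mathcal{E}=\{E\in\Pic(Y) \ ; \ E^2=K_Y\cdot E=-1,\ E\cdot h>0\}.
\end{equation}
The \emph{generic nef cone} $\mathcal{N}$ consists of all $x$ in the closed positive cone with $x\cdot D_i\geq0$ for all $i$ and $x\cdot E\geq0$ for all $E\in\mathcal{E}$. Its interior $\mathcal{N}^\circ$ contains the ample cone.

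\begin{dfn}
An \emph{isometry} $\mu$ from $(Y,D)$ to $(Y',D')$ consists of an isomorphism of graphs $\delta:\Gamma\to\Gamma'$ and an isometry of lattices $\mu:\Pic(Y)\to\Pic(Y')$ with $\mu[D_i]=[D'_{\delta(i)}]$. It is \emph{admissible} if $\mu(\mathcal{N})=\mathcal{N}'$. The admissible isometries from $(Y,D)$ to itself form the group $A$.
\end{dfn}

The map $\delta$ includes the action on oriented edges, so $\Gamma$ has $2n$ automorphisms even if $n\leq2$. We regard a reflection $s_\alpha$ as an isometry with $\delta=1$. By Equation \ref{exceptional}, an isometry that maps some ample class to an ample class is admissible.

For a homeomorphism of pairs $f$ we write $f_\#=(f^{-1})^\ast$ for the maps on cohomology. If $f$ preserves the orientations of $Y$ and $D$, then $f_\#$ is an isometry. A holomorphic or anti-holomorphic isomorphism $g$ defines an admissible isometry $g_\ast$ by taking images of curves. On $\Pic(Y)$ we have $g_\ast=g_\#$ in the first case and $g_\ast=-g_\#$ in the second. On $H^1(D,\mathbb{Z})$ we have $g_\ast=g_\#$ in both cases.

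\subsection{The period point}

The \emph{period torus} of $(Y,D)$ is
\[ \mathbb{T}=\Hom\left(\Lambda,H^1(D,\mathbb{Z})\otimes\mathbb{C}^\ast\right). \]
It has a complex conjugation that comes from $\mathbb{C}^\ast$, and every isometry induces an isomorphism of period tori. Since $\Pic^0(D)\cong H^1(D,\mathbb{Z})\otimes\mathbb{C}^\ast$, restriction of line bundles to $D$ defines the \emph{period point} $\phi_Y\in\mathbb{T}$.

We also need its logarithm. Consider the exact sequence
\[ 0\to H^1(D,\mathbb{Z})\to H^2(Y,D;\mathbb{Z})\to\Lambda\to0. \]
A \emph{retraction} is a homomorphism $\omega:H^2(Y,D;\mathbb{Z})\to H^1(D,\mathbb{C})$ that restricts to the inclusion on $H^1(D,\mathbb{Z})$. The map $\exp(2\pi i\omega)$ then factors through $\Lambda$ and is a point of $\mathbb{T}$. As $H^1(\mathcal{O}_Y)=H^2(\mathcal{O}_Y)=0$, the complex structure defines a retraction
\[ \omega_Y:H^2(Y,D;\mathbb{Z})\to H^2(Y,\mathcal{O}_Y(-D))\cong H^1(D,\mathcal{O}_D)\cong H^1(D,\mathbb{C}). \]
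It represents the extension class of the mixed Hodge structure on $H^2(Y,D)$, and this class is the period point (\cite{Friedman}, Proposition 3.12). So, with the appropriate sign in the identification of $\Pic^0(D)$, we have
\begin{equation}\label{log}
\phi_Y=\exp(2\pi i\omega_Y).
\end{equation}
A holomorphic isomorphism $g$ carries $\omega_Y$ to $\omega_{Y'}$, so that $g_\ast\phi_Y=\phi_{Y'}$. An anti-holomorphic one carries $\omega_Y$ to $\overline{\omega}_{Y'}$. In that case $g_\ast=-g_\#$ on $\Lambda$, and since $\exp(-2\pi i\bar z)=\overline{\exp(2\pi iz)}$ we find
\begin{equation}\label{conjugate}
g_\ast\phi_Y=\overline{\phi}_{Y'}.
\end{equation}

\subsection{The Torelli theorem}

Let $W_Y$ be the group generated by the reflections in the internal $(-2)$-curves of $Y$. It fixes $\phi_Y$, because $(s_\alpha\phi)(\lambda)=\phi(\lambda)\phi(\alpha)^{\lambda\cdot\alpha}$.

\begin{thm}[Looijenga, Gross--Hacking--Keel, Friedman]\label{torelli}
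Let $(Y,D)$ be a Looijenga pair.
\begin{enumerate}
\item The admissible isometries are the compositions of parallel transports and maps induced by isomorphisms. In particular they preserve the roots. The reflection in a root is admissible.
\item The roots $\alpha$ with $\phi_Y(\alpha)=1$ are the $W_Y$-images of the internal $(-2)$-curves. None of them is orthogonal to an ample class. If $x\in\mathcal{N}^\circ$ is orthogonal to none of them, there is a unique $w\in W_Y$ such that $wx$ is ample.
\item For every $\phi\in\mathbb{T}$ there are a pair $(Y',D')$ and an admissible isometry $\mu$ with $\mu\phi=\phi_{Y'}$.
\item An isometry $\mu$ with $\mu\phi_Y=\phi_{Y'}$ that maps an ample class to an ample class is induced by an isomorphism of pairs. If $H_1(Y\setminus D,\mathbb{Z})=0$ this isomorphism is unique.
\item If $H_1(Y\setminus D,\mathbb{Z})=0$, the pair has no infinitesimal automorphisms and has a universal local deformation. The period map identifies its base with a neighbourhood of $\phi_Y$ in $\mathbb{T}$.
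\end{enumerate}
\end{thm}

For (1) see \cite{GHK}, Theorems 3.2 and 5.15, and \cite{Friedman}, Theorem 5.14. For (2) see \cite{GHK}, Lemma 2.15 and Proposition 3.4. Parts (3) and (5) are the surjectivity of the period map and the local Torelli theorem, see \cite{Friedman}, Section 3. Part (4) is \cite{GHK}, Theorem 1.8, or \cite{Friedman}, Theorem 8.5. There $\mu$ is required to preserve the internal $(-2)$-curves or the nef cone, and this follows from our hypothesis by (1) and (2).

\section{Klein groups and the period torus}

In this section we attach a point of $\mathbb{T}^G$ to a $G$-pair and show how to recover the $G$-pair from it. For $g\in G$ we write $z^{[g]}=z$ if $\kappa(g)=1$ and $z^{[g]}=\bar z$ if $\kappa(g)=-1$.

\begin{dfn}
An \emph{elementary deformation} is a family of pairs over the unit disc with an action of $G$ on the total space that preserves the divisor, is holomorphic or anti-holomorphic according to $\kappa$, and covers the action $s\mapsto s^{[g]}$ on the disc. Its fibers over real points are $G$-pairs. \emph{Deformation equivalence} is generated by equivariant isomorphisms and by passing from one real fiber to another.
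\end{dfn}

A homomorphism $\rho:G\to A$ defines an action $g\cdot\phi=\rho(g)\phi^{[g]}$ of $G$ on $\mathbb{T}$. The fixed subgroup $\mathbb{T}^G$ is a real algebraic group, so it has finitely many connected components. For a $G$-pair we take $\rho(g)=g_\ast$, and then $\phi_Y\in\mathbb{T}^G$ by Equation \ref{conjugate}. The component that contains $\phi_Y$ is a topological invariant.

\begin{lem}\label{component}
Let $f:(Y,D)\to(Y',D')$ be an equivariant homeomorphism of $G$-pairs that preserves the orientations of $Y$ and $D$. Then $f_\#\phi_Y$ and $\phi_{Y'}$ lie in the same component of $(\mathbb{T}')^G$.
\end{lem}

\begin{proof}
Consider the retractions $\omega$ of $(Y',D')$ that satisfy
\[ \omega(g_\#x)=\left(g_\#\omega(x)\right)^{[g]}\quad\text{for all } g\in G. \]
They form a convex set. The computation that gave Equation \ref{conjugate} shows that $\omega\mapsto\exp(2\pi i\omega)$ maps this set into $(\mathbb{T}')^G$. The set contains $\omega_{Y'}$. It also contains $f_\#\circ\omega_Y\circ f_\#^{-1}$, because $f$ is equivariant. By Equation \ref{log} the segment between these two retractions gives the required path.
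\end{proof}

For the rest of this section and for the next one we fix a pair $(Y,D)$ with $H_1(Y\setminus D,\mathbb{Z})=0$, a homomorphism $\rho:G\to A$ and a $G$-invariant integral class $h\in\mathcal{N}^\circ$. The roots orthogonal to $h$ form a finite root system $R$, since $h^\perp$ is negative definite. It is stable under $G$. We put
\[ \mathbb{T}^G_h=\{\phi\in\mathbb{T}^G \ ; \ \phi(\alpha)\neq1 \text{ for all }\alpha\in R\}. \]

\begin{prop}\label{existence}
For every $\phi\in\mathbb{T}^G_h$ there are a $G$-pair $(Y_\phi,D_\phi)$ and an admissible isometry $\mu$ from $(Y,D)$ to it such that $\mu\phi$ is its period point, $\mu h$ is ample, and $g_\ast=\mu\rho(g)\mu^{-1}$ for all $g\in G$. These data are unique up to a unique equivariant isomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{torelli}(3) there are a pair $(Y',D')$ and an admissible $\mu$ with $\mu\phi=\phi_{Y'}$. The class $\mu h$ is orthogonal to no root in the kernel of $\phi_{Y'}$. After composing $\mu$ with an element of $W_{Y'}$ we may therefore assume that $\mu h$ is ample.

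The isometry $\mu\rho(g)\mu^{-1}$ fixes $\mu h$ and maps $\phi_{Y'}$ to $\phi_{Y'}^{[g]}$. If $\kappa(g)=1$ it is induced by a unique automorphism, by Theorem \ref{torelli}(4). If $\kappa(g)=-1$, let $\iota$ be the identity map from $(Y',D')$ to the complex conjugate pair. By Equation \ref{conjugate} the isometry $\iota_\ast\mu\rho(g)\mu^{-1}$ matches the period points. So $\mu\rho(g)\mu^{-1}$ is induced by a unique anti-holomorphic automorphism. By uniqueness these maps form an action of $G$.

Given a second solution $\mu_1$, the isometry $\mu_1\mu^{-1}$ is induced by a unique isomorphism $F$. For $g\in G$ the holomorphic map $gFg^{-1}$ induces the same isometry, so $F$ is equivariant.
\end{proof}

We call $\mu$ the \emph{marking} of $Y_\phi$ and use it to identify $\Pic(Y_\phi)$ with $\Pic(Y)$.

\begin{prop}\label{open}
If $\phi_0$ and $\phi_1$ lie in the same component of $\mathbb{T}^G_h$, then $Y_{\phi_0}$ and $Y_{\phi_1}$ are joined by a chain of elementary deformations that respect the markings and have $h$ ample on every fiber.
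\end{prop}

\begin{proof}
It suffices to treat $\phi_1$ close to $\phi_0$. Write $\phi_1=\phi_0\exp(\psi)$ with $\psi$ a small vector in the Lie algebra of $\mathbb{T}^G$. The conjugate of a universal deformation is a universal deformation of the conjugate pair. Hence the action of $G$ extends uniquely to the universal deformation of $(Y_{\phi_0},D_{\phi_0})$, and the period map is equivariant. After shrinking the base, $h$ is ample on every fiber. The holomorphic disc $s\mapsto\phi_0\exp(2s\psi)$ is equivariant, so it pulls this family back to an elementary deformation. By Proposition \ref{existence} its fiber at $s=\frac12$ is $Y_{\phi_1}$.
\end{proof}

\section{Reflection groups and fixed tori}

The mirrors of $R$ can cut a component of $\mathbb{T}^G$ into several pieces. In this section we show that these pieces are permuted transitively by the elements of the Weyl group $W(R)$ that commute with $G$. A single reflection need not commute with $G$, so we use longest elements of subsystems.

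\begin{prop}\label{fold}
Suppose that $\phi_0,\phi_1\in\mathbb{T}^G_h$ lie in the same component $C$ of $\mathbb{T}^G$. Then there is a $w\in W(R)$ commuting with $\rho(G)$ such that $\phi_0$ and $w\phi_1$ lie in the same component of $\mathbb{T}^G_h$.
\end{prop}

\begin{proof}
For $\alpha\in R$ let $C_\alpha=\{\phi\in C \ ; \ \phi(\alpha)=1\}$. These sets and their intersections are empty or cosets of closed subgroups. They have positive codimension in $C$, since they do not contain $\phi_0$. Choose a path from $\phi_0$ to $\phi_1$ in $C$ transversal to all of them. It meets their union finitely many times. Let $z$ be the first crossing point and put
\[ R_z=\{\alpha\in R \ ; \ z(\alpha)=1\}. \]
This is a $G$-stable root system. By transversality the sets $C_\alpha$ with $\alpha\in R_z$ coincide near $z$ with a single hypersurface $Z$, which is fixed pointwise by $W(R_z)$. We will find an element of $W(R_z)$ that commutes with $G$ and exchanges the two sides of $Z$.

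Let $\varepsilon(g)=\pm1$ be the action of $\rho(g)$ on $H^1(D,\mathbb{Z})\cong\mathbb{Z}$. The tangent space of $C$ consists of all $\psi\in\Hom(\Lambda,\mathbb{C})$ such that
\begin{equation}\label{tangent}
\psi(\rho(g)\lambda)=\varepsilon(g)\psi(\lambda)^{[g]}\quad\text{for all } g\in G.
\end{equation}
Let $V$ be the real span of $R_z$. It is negative definite, so it has a $G$-stable complement in $\Lambda\otimes\mathbb{R}$. Restriction to $V$ therefore identifies the normal line of $Z$ with the space of all real linear maps $V\to\mathbb{C}$ that satisfy Equation \ref{tangent}. Taking real and imaginary parts and using the intersection form, we can write this space as
\[ V^{\varepsilon}\oplus V^{\varepsilon\kappa}\quad\text{where}\quad V^\chi=\{v\in V \ ; \ \rho(g)v=\chi(g)v\text{ for all }g\in G\}. \]
So one summand is zero and the other is a line $V^\chi=\mathbb{R}v$. For $\alpha\in R_z$ we have $\alpha\cdot v\neq0$, since $C_\alpha$ has positive codimension. Hence $v$ lies in an open Weyl chamber $\mathcal{C}$ of $R_z$.

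Let $w_0$ be the unique element of $W(R_z)$ with $w_0\mathcal{C}=-\mathcal{C}$. Every $\rho(g)$ normalizes $W(R_z)$ and maps $\mathcal{C}$ to $\chi(g)\mathcal{C}$. Thus $\rho(g)w_0\rho(g)^{-1}$ also maps $\mathcal{C}$ to $-\mathcal{C}$, and it equals $w_0$. It follows that $w_0$ preserves the line $V^\chi$. As $w_0v\in-\mathcal{C}$ we get $w_0v=-v$. So $w_0$ acts on $\mathbb{T}^G$, fixes $Z$ and exchanges its two sides.

Now replace the part of the path after $z$ by its image under $w_0$. Near $z$ the new path stays on one side of $Z$, so we can push it off $Z$. Since $w_0$ permutes the sets $C_\alpha$, we obtain a transversal path from $\phi_0$ to $w_0\phi_1$ with one crossing fewer. The proposition follows by induction.
\end{proof}

\section{Deformation classes of $G$-pairs}

In this section we drop the assumption on $H_1(Y\setminus D,\mathbb{Z})$. Let $(Y,D)$ be a $G$-pair and let $\Sigma$ be a finite invariant set of smooth points of $D$. The blowup $\hat Y$ of $Y$ in $\Sigma$, with the strict transform $\hat D$ of $D$, is a $G$-pair with the same dual graph. We have
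\[ \Pic(\hat Y)=\Pic(Y)\oplus\bigoplus_{p\in\Sigma}\mathbb{Z}e_p \]
where $e_p$ is the class of the exceptional curve over $p$. If $\Sigma$ meets every component of $D$ then $H_1(\hat Y\setminus\hat D,\mathbb{Z})=0$, because the classes $e_p$ map onto a basis of $\mathbb{Z}^n$.

\begin{dfn}
A \emph{matching} from $(Y,D,\Sigma)$ to $(Y',D',\Sigma')$ consists of an equivariant admissible isometry $\mu$ and an equivariant bijection $\Sigma\to\Sigma'$ that maps the points on $D_i$ to points on $D'_{\delta(i)}$. It defines an equivariant isometry $\hat\mu$ of the blowups, which maps the classes $e_p$ according to the bijection.
\end{dfn}

The following criterion is the main step towards both theorems. The set $\Sigma$ may be empty.

\begin{thm}\label{criterion}
Suppose that a matching is given and that $H_1(\hat Y\setminus\hat D,\mathbb{Z})=0$. If $\hat\mu\phi_{\hat Y}$ and $\phi_{\hat Y'}$ lie in the same component of the fixed subgroup of the period torus, then the $G$-pairs $(Y,D)$ and $(Y',D')$ are deformation equivalent.
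\end{thm}

\begin{proof}
We first arrange that $\mu$ maps an ample class to an ample class. Since $Y'$ has an invariant ample class, no root in the kernel of $\phi_{Y'}$ is orthogonal to $\Pic(Y')^G$. By local finiteness we can choose an invariant integral ample class $h_0$ on $Y$ such that $\mu h_0$ is orthogonal to none of these roots. Let $u\in W_{Y'}$ be the element for which $u\mu h_0$ is ample. It commutes with $G$ because it is unique. Its extension to $\Pic(\hat Y')$ is a product of reflections in internal $(-2)$-curves of $\hat Y'$. So it fixes $\phi_{\hat Y'}$ and preserves the component of that point. We may therefore replace $\mu$ by $u\mu$.

Let $r$ be the number of points of $\Sigma$ and put
\[ h=Nh_0-\sum_{p\in\Sigma}e_p. \]
We take $N$ so large that $h$ and $\hat\mu h$ are ample and $N^2>3r$. Then $\hat\mu$ is admissible. We apply Sections 3 and 4 to $(\hat Y,\hat D)$ and $h$. The points $\phi_0=\phi_{\hat Y}$ and $\phi_1=\hat\mu^{-1}\phi_{\hat Y'}$ lie in $\mathbb{T}^G_h$ and in the same component of $\mathbb{T}^G$. By Proposition \ref{existence} we have $\hat Y=\hat Y_{\phi_0}$ and $\hat Y'=\hat Y_{\phi_1}$, with markings $1$ and $\hat\mu$.

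Next we blow down. On any marked pair on which $h$ is ample, the class $e_p$ is effective by Equation \ref{exceptional}. Since $e_p\cdot h=1$ it is represented by a reduced irreducible curve, which is a $(-1)$-curve. These curves are pairwise disjoint. They are not components of the cycle, because $e_p\cdot\hat D_i\geq0$ for all $i$, and each of them meets the cycle transversally in one smooth point. Contracting them on $\hat Y_\phi$ gives a $G$-pair $B_\phi$ for every $\phi\in\mathbb{T}^G_h$. We have $B_{\phi_0}=(Y,D)$ and $B_{\phi_1}=(Y',D')$. In the elementary deformations of Proposition \ref{open} these curves form smooth families and can be contracted simultaneously \cite{FN}. So the deformation class of $B_\phi$ depends only on the component of $\phi$ in $\mathbb{T}^G_h$.

We claim that $W(R)$ permutes the classes $e_p$. Let $\alpha=\alpha_0+\sum c_pe_p$ be a root orthogonal to $h$, with $\alpha_0\in\Pic(Y)$, and put $m=\alpha_0\cdot h_0$. Then $Nm+\sum c_p=0$ and $\sum c_p^2=\alpha_0^2+2$. The Hodge index theorem gives $\alpha_0^2\leq m^2$, so that
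\[ N^2m^2=\Big(\sum c_p\Big)^2\leq r\sum c_p^2\leq r(m^2+2). \]
As $N^2>3r$ this forces $m=0$. Hence $\sum c_p=0$, and $\alpha_0$ lies in the negative definite lattice $h_0^\perp$. So either all $c_p$ vanish or $\alpha=e_p-e_q$. In both cases $s_\alpha$ permutes the classes $e_p$, which proves the claim.

Finally let $w\in W(R)$ be given by Proposition \ref{fold}. It fixes $h$ and commutes with $G$. So $\hat Y_{w\phi_1}$ is the $G$-pair $\hat Y_{\phi_1}$ with its marking composed with $w^{-1}$. By the claim the same curves are contracted in both cases, and $B_{w\phi_1}\cong B_{\phi_1}$. On the other hand $B_{w\phi_1}$ is deformation equivalent to $B_{\phi_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(Y',D')$ be a $G$-pair in the complex deformation class of $(Y,D)$ and choose an admissible isometry $\mu$ from $(Y,D)$ to it. Put $\rho(g)=\mu^{-1}g_\ast\mu$ and let $C$ be the component of $\mu^{-1}\phi_{Y'}$. Another choice of $\mu$ changes $(\rho,C)$ by an element of $A$. Along the real axis of an elementary deformation $\rho$ is constant and the period point is continuous, so the orbit of $(\rho,C)$ depends only on the deformation class. Condition (\ref{condition}) follows from Theorem \ref{torelli}(2), since $Y'$ has an invariant ample class.

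The resulting map is injective by Theorem \ref{criterion} with $\Sigma=\emptyset$. To see that it is surjective, let $(\rho,C)$ satisfy Condition (\ref{condition}). The convex cone $\mathcal{N}^\circ$ contains $G$-invariant classes. By local finiteness it contains an invariant integral class $h$ such that every root orthogonal to $h$ is orthogonal to $\Pic(Y)^G$. There are finitely many such roots and none of them is identically $1$ on $C$. So $C$ meets $\mathbb{T}^G_h$, and Proposition \ref{existence} provides a $G$-pair with invariant $(\rho,C)$.

For a real pair the Lie algebra of $\mathbb{T}^G$ is a real form of $\Hom(\Lambda,\mathbb{C})$. So no nonzero element of $\Lambda$ is constant on $C$, and Condition (\ref{condition}) holds.
\end{proof}

\section{Diffeomorphisms of Looijenga pairs}

In this section we prove the first part of Theorem \ref{main1}. A diffeomorphism of pairs is always assumed to preserve the orientations of $Y$ and $D$.

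The next lemma goes back to Friedman and Morgan, see \cite{Friedman}, Theorem 5.14. We derive it from the following result of Li and Liu \cite{LiLiu}. On a closed symplectic four-manifold with $b^+=1$ and canonical class $K$, every class $E$ with $E^2=K\cdot E=-1$ that is represented by a smoothly embedded sphere has positive symplectic area.

\begin{lem}\label{diffadmissible}
If $f:(Y,D)\to(Y',D')$ is a diffeomorphism of pairs then $f_\#$ is admissible.
\end{lem}

\begin{proof}
By Theorem \ref{torelli} we can deform $(Y',D')$ to a pair whose period point has no root in its kernel. So we may assume that $Y'$ has no internal $(-2)$-curves. By adjunction every irreducible curve of negative square on $Y'$ is then a $(-1)$-curve or a component of $D'$.

Let $h$ be ample on $Y$ and put $x=f_\#h$. Then $x$ is the class of a symplectic form on $Y'$ with canonical class $f_\#K_Y=K_{Y'}$. So $x$ is positive on all $(-1)$-curves. It is also positive on the components of $D'$, and $x^2>0$.

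We check that $x$, and not $-x$, lies in the positive cone. If $K_{Y'}^2>0$ then $D'$ lies in the positive cone and $x\cdot D'>0$. Otherwise $Y'$ has a ruling with a reducible fiber $F$. Its components have negative square, so $x\cdot F>0$, and $F$ lies in the closed positive cone. It follows that $x$ is positive on all curves. Hence it is ample and $f_\#$ is admissible.
\end{proof}

Call a smooth point $p$ of $D$ \emph{general} if its stabilizer in $G$ fixes a neighbourhood of $p$ in $D$ pointwise. Such points are dense in $D$.

\begin{lem}\label{lift}
Let $f:(Y,D)\to(Y',D')$ be an equivariant diffeomorphism of $G$-pairs and let $\Sigma\subset D$ be a finite invariant set of general points. Then $f$ is isotopic, through equivariant diffeomorphisms of pairs that agree with $f$ on $\Sigma$, to one that is holomorphic near $\Sigma$.
\end{lem}

\begin{proof}
Let $p\in\Sigma$ have stabilizer $H$. An anti-holomorphic map cannot fix an open subset of a complex curve, so $H$ acts holomorphically. There are holomorphic coordinates centered at $p$ in which $D=\{y=0\}$ and $g(x,y)=(x,\chi(g)y)$ for a character $\chi$ of $H$. The point $f(p)$ is also general, so it has such coordinates with a character $\chi'$. The differential $df_p$ induces an equivariant isomorphism of the oriented normal planes, and hence $\chi=\chi'$.

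Consider the real linear maps of $\mathbb{C}^2$ that commute with $H$, preserve the line $y=0$, and preserve the orientations of this line and of the quotient. They are block triangular. The first diagonal block ranges over $GL^+(2,\mathbb{R})$, the second over $GL^+(2,\mathbb{R})$ or $\mathbb{C}^\ast$, and the remaining block over a vector space. So they form a connected group.

The maps $t^{-1}f(tx,ty)$ join the germ of $f$ to $df_p$, and a path in this group joins $df_p$ to the identity. This isotopy of germs is generated by a time-dependent vector field that is $H$-invariant, tangent to $D'$ and zero at $f(p)$. We cut it off with an invariant function of small support, transport it by $G$ along the orbit, and integrate. Doing this for each orbit in $\Sigma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
In an elementary deformation the unit vector field on the real axis lifts to a vector field tangent to all branches of the divisor. After averaging over $G$, its flow gives equivariant diffeomorphisms between the real fibers.

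Conversely let $f$ be an equivariant diffeomorphism of pairs. Choose a finite invariant set $\Sigma$ of general points that meets every component of $D$, and put $\Sigma'=f(\Sigma)$. By Lemma \ref{diffadmissible} the isometry $\mu=f_\#$ and the bijection $f|_\Sigma$ form a matching. By Lemma \ref{lift} we may assume that $f$ lifts to an equivariant diffeomorphism $\hat f$ of the blown up pairs, and then $\hat f_\#=\hat\mu$. Lemma \ref{component} applied to $\hat f$ shows that the hypothesis of Theorem \ref{criterion} holds.
\end{proof}

\begin{rmk}\label{realorientation}
Suppose that $f$ maps $D$ to $D'$ and is only known to preserve the orientation of $Y$. At a node the two branches meet positively, so $f$ preserves the orientations of both or of neither. Since $D$ is connected, $f$ preserves or reverses the orientation of all of $D$. For real pairs we can pass from the second case to the first by composing $f$ with the real structure.
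\end{rmk}

\section{Finiteness}

We use two results on convex cones. By a theorem of J. Li \cite{Li}, the monodromy group of a pair acts with a rational polyhedral fundamental domain on the effective nef cone of a very general deformation. In particular there is a rational polyhedral cone $\Pi\subset\mathcal{N}$ whose $A$-translates cover $\mathcal{N}^\circ$. By the Siegel property (\cite{Looijenga14}, Theorem 3.8) only finitely many cones are of the form $a\Pi\cap\Pi$ with $a\in A$. The following consequence is obtained as in \cite{CattaneoFu}.

\begin{lem}\label{finitesubgroups}
The group $A$ has finitely many conjugacy classes of finite subgroups.
\end{lem}

\begin{proof}
A finite subgroup fixes a point $x\in\mathcal{N}^\circ$, and after conjugation $x\in\Pi$. The subgroup preserves the intersection $\sigma_x$ of all translates $a\Pi$ that contain $x$. By the Siegel property $\sigma_x$ is one of finitely many rational polyhedral cones. The stabilizer of $\sigma_x$ fixes the sum of the primitive generators of its rays. This vector lies in the relative interior of $\sigma_x$, hence in $\mathcal{N}^\circ$, and so it has positive square. The stabilizer is therefore finite. Thus every finite subgroup is conjugate into one of finitely many finite groups.
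\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
For each $G$-pair in the given complex deformation class choose an invariant set $\Sigma$ of at most $n|G|$ smooth points of the cycle that meets every component. By Lemma \ref{finitesubgroups} there are finitely many homomorphisms $G\to A$ up to conjugation. There are also finitely many possibilities for the $G$-set $\Sigma$ with its map to the set of components. So the triples fall into finitely many classes such that any two triples in a class are related by a matching.

Fix a class and a triple $(Y,D,\Sigma)$ in it. For any other member choose a matching from $(Y,D,\Sigma)$ to it, and record the component of $\hat\mu^{-1}\phi_{\hat Y'}$ in the fixed subgroup of the period torus of $\hat Y$. There are finitely many components. Two members with the same component are deformation equivalent by Theorem \ref{criterion}.
\end{proof}

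\begin{rmk}
If $H_1(Y\setminus D,\mathbb{Z})=0$, a faithful action embeds $G$ in $A\times\{\pm1\}$ by Theorem \ref{torelli}(4). So in this case the faithful actions of all Klein groups together form finitely many classes, up to isomorphism of the group.
\end{rmk}

\section{Real pairs of degree one}

As an example let $Y$ be the blowup of $\mathbb{P}^2$ in eight smooth points of an irreducible nodal cubic, and let $D$ be the strict transform of the cubic. We count the components by the method used for type $E_7$ in \cite{Rieken}.

\begin{prop}
The real Looijenga pairs in the complex deformation class of $(Y,D)$ form $32$ deformation classes.
\end{prop}

\begin{proof}
We have $H_1(Y\setminus D,\mathbb{Z})=0$, and $\Lambda$ is a root lattice of type $E_8$ with Weyl group $W$. Since $D$ is nef, every class with $E^2=K_Y\cdot E=-1$ is effective. So every isometry is admissible and $A=W\times\{\pm1\}$, where the second factor reverses the cycle. A homomorphism $\rho$ is given by an element $(u,\varepsilon)$ with $u^2=1$. Put $v=\varepsilon u\in W$ and $\Lambda^+=\ker(v-1)$. Then
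\[ \mathbb{T}^G=\{\phi \ ; \ \phi(v\lambda)=\overline{\phi(\lambda)}\text{ for all }\lambda\in\Lambda\}. \]
A lattice with an involution is a sum of trivial, sign and permutation lattices. These contribute factors $\mathbb{R}^\ast$, $S^1$ and $\mathbb{C}^\ast$ to $\mathbb{T}^G$. Hence the component group is dual to
\[ M=\Lambda^+/(1+v)\Lambda. \]
As $\Lambda$ is unimodular, $(1+v)\Lambda$ is twice the dual lattice of $\Lambda^+$. So $M$ is the quotient of $\Lambda^+/2\Lambda^+$ by the radical of its bilinear form, and it is its own dual.

By \cite{Richardson} there are ten conjugacy classes of elements $v\in W$ with $v^2=1$. They are distinguished by the type of the root lattice $\Lambda^+$, as in Table \ref{tableE8}. For type $A_1^k$ we have $M=0$. For types $D_4$, $D_4A_1$, $D_6$ and $E_7$ every nonzero element of $M$ is represented by a root of the largest factor, so these elements form one orbit under the centralizer of $v$. For type $E_8$ the nonzero elements form two orbits, of sizes $120$ and $135$, represented by vectors of square $-2$ and $-4$. This gives $16$ orbits for each of the two signs $\varepsilon$, and Theorem \ref{main2} applies.
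\end{proof}

\begin{table}[h]
\[
\begin{array}{lcc}
\toprule
\Lambda^+ & \text{components of }\mathbb{T}^G & \text{orbits}\\
\midrule
E_8 & 256 & 3\\
E_7 & 64 & 2\\
D_6 & 16 & 2\\
D_4A_1 & 4 & 2\\
D_4 & 4 & 2\\
A_1^k \ \text{for each } 0\leq k\leq4 & 1 & 1\\
\bottomrule
\end{array}
\]
\caption{The components of the fixed tori of type $E_8$ and their orbits under the centralizer of $v$.}
\label{tableE8}
\end{table}

The first row with $\varepsilon=1$ gives three classes of real pairs that act trivially on $\Pic(Y)$ and on the dual graph. So the homomorphism $\rho$ alone does not determine the deformation class.

\begin{thebibliography}{99}

\bibitem{CattaneoFu} A. Cattaneo and L. Fu. Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds. \emph{Math. Ann.} 375 (2019).

\bibitem{DIKbook} A. Degtyarev, I. Itenberg and V. Kharlamov. \emph{Real Enriques surfaces}. Lecture Notes in Mathematics 1746, Springer, 2000.

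\bibitem{DIK} A. Degtyarev, I. Itenberg and V. Kharlamov. Finiteness and quasi-simplicity for symmetric K3-surfaces. \emph{Duke Math. J.} 122 (2004).

\bibitem{DK} A. Degtyarev and V. Kharlamov. Real rational surfaces are quasi-simple. \emph{J. Reine Angew. Math.} 551 (2002).

\bibitem{FK} S. Finashin and V. Kharlamov. On affine real cubic surfaces. \emph{Arnold Math. J.} 10 (2024).

\bibitem{Friedman} R. Friedman. On the geometry of anticanonical pairs. arXiv:1502.02560.

\bibitem{FN} A. Fujiki and S. Nakano. Supplement to ``On the inverse of monoidal transformation''. \emph{Publ. Res. Inst. Math. Sci.} 7 (1971/72).

\bibitem{GHK} M. Gross, P. Hacking and S. Keel. Moduli of surfaces with an anti-canonical cycle. \emph{Compos. Math.} 151 (2015).

\bibitem{KK} V. Kharlamov and Vik. Kulikov. Surfaces with DIF $\neq$ DEF real structures. \emph{Izv. Math.} 70 (2006).

\bibitem{Li} J. Li. A cone conjecture for log Calabi--Yau surfaces. \emph{Forum Math. Sigma} 13 (2025).

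\bibitem{LiLiu} T.-J. Li and A.-K. Liu. Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$. \emph{J. Differential Geom.} 58 (2001).

\bibitem{Looijenga78} E. Looijenga. The discriminant of a real simple singularity. \emph{Compos. Math.} 37 (1978).

\bibitem{Looijenga81} E. Looijenga. Rational surfaces with an anti-canonical cycle. \emph{Ann. of Math.} 114 (1981).

\bibitem{Looijenga14} E. Looijenga. Discrete automorphism groups of convex cones of finite type. \emph{Compos. Math.} 150 (2014).

\bibitem{Nikulin} V. Nikulin. Integral symmetric bilinear forms and some of their applications. \emph{Math. USSR Izv.} 14 (1980).

\bibitem{Richardson} R. Richardson. Conjugacy classes of involutions in Coxeter groups. \emph{Bull. Austral. Math. Soc.} 26 (1982).

\bibitem{Rieken} S. Rieken. Moduli of real pointed quartic curves. arXiv:1311.7563.

\bibitem{Welschinger} J.-Y. Welschinger. Real structures on minimal ruled surfaces. \emph{Comment. Math. Helv.} 78 (2003).

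\end{thebibliography}

\end{document}
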